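\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{example}[theor]{Example}

\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\g{\mathfrak g}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\U{\mathcal U}
\def\B{\mathcal B}
\def\e{\epsilon}
\def\act{\triangleright}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{Evolution operator for the quantum Moser--Veselov top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Moser--Veselov map is the integrable discrete time version of the $n$-dimensional rigid body. We quantize it for every $n$ and every positive mass tensor. The operator equations of motion have a unique formal solution. We show that this solution is a conjugation by a Borel summable series, whose sum is a Gaussian integral over $\mathfrak{so}(n)$. An operator version of Nicholson's formula for Bessel functions proves that the sum is invertible, in every representation and for every value of the Planck constant. The resulting exact evolution conserves a commutative algebra which quantizes all the Manakov integrals. Its polar part is a unitary operator on $L^2(SO(n))$ with the same integrals and the same classical limit.
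\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The free $n$-dimensional rigid body is one of the basic integrable systems on a Lie group. Its integrals were found by Manakov \cite{Man}, and their completeness was proved by Mishchenko and Fomenko \cite{MF}. A discrete time version of the model was introduced by Veselov \cite{V} and solved by Moser and Veselov \cite{MV} through a factorization of matrix polynomials (see also \cite{DLT}). It has the same integrals as the continuous top. Its time step is an algebraic correspondence with several branches, one of which is close to the identity at small angular momenta.

On the quantum side, most attention has been paid to the integrals. Explicit commuting operators are known in low dimensions \cite{AMS,MN}, and twisted Yangians supply commutative subalgebras of $U(\mathfrak{so}(n))$ in general \cite{NO}. Quantum time steps have been constructed for other models. For the periodic Toda chain the time step is given by Baxter's $Q$-operator, whose kernel is the exponential of the generating function of the classical map \cite{PG,KS}. Among the tops, the closest work concerns the isotropic $q$-deformed top of Alekseev and Faddeev \cite{AF}, whose evolution operator was found by Isaev and Pyatov \cite{IP}. To our knowledge, a quantum evolution for the anisotropic top of Moser and Veselov has not been constructed.

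There is an obvious candidate: convolution on $SO(n)$ with the exponential of the discrete Lagrangian. This is an operator valued Bessel function of the kind studied in \cite{BG,GK}. It does not solve the problem, because it adds up the contributions of several branches, and they interfere. Already for $n=2$ its eigenvalues are ordinary Bessel functions, so that it fails to be invertible for some values of $\hbar$. To obtain an evolution one has to isolate a single branch and then prove that the resulting operator has no kernel. The aim of this paper is to do both, for all $n$ and with no smallness assumption on $\hbar$.

\smallskip
We proceed as follows. Section \ref{sec2} recalls the classical map and states the quantum problem. We use the device of \cite{IP}: the algebra of differential operators over the group is enlarged so that the time step can be a conjugation, and the equations of motion become linear equations for the conjugating element. We also show that there is at most one formal solution, and that its classical limit is the Moser--Veselov map (proposition \ref{unique}).

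In section \ref{sec3} we solve the linear equations. After adjoining a matrix square root, the Lagrangian becomes exactly quadratic, and this leads to a Gaussian integral $\Theta_J(\e)$, see \eqref{Theta}. The first main result, theorem \ref{manakov}, says that these integrals form a commuting family, and that their asymptotic expansions generate a quantization of all the Manakov integrals.

Section \ref{sec4} contains the second main result. We express $\Theta_J\Theta_J^*$ as an integral of positive operators (theorem \ref{product}); for $n=2$ this is Nicholson's formula \cite{W}. It follows that $\Theta_J(i\hbar)$ is invertible and gives an exact solution of the quantum equations of motion, and that its polar part is a unitary evolution (theorem \ref{main}). In representations of size comparable to $1/\hbar$ we identify $\Theta_J(i\hbar)$ with the oscillatory integral attached to the principal branch of the classical map (theorem \ref{semicl}). Two technical lemmas are proved in the appendices.

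\smallskip
Several questions are left open. We do not diagonalize the evolution operator when $n\geq3$ and the top is anisotropic; we expect its eigenvalues to satisfy a Baxter type differential equation in the parameter $z$ of the commuting family. Theorem \ref{semicl} covers only a neighbourhood of zero in the space of momenta, and it would be interesting to describe the operator near the locus where classical branches meet. Finally, one may ask for similar results for the systems on Stiefel manifolds considered in \cite{MV}.

\section{Discrete time top on the orthogonal group}
\label{sec2}

Throughout the paper $n\geq 2$, $G=SO(n)$, $G_\C=SO(n,\C)$, and $\g$ is the space of real skew-symmetric $n\times n$ matrices. We put $N=\dim G$ and $\nu=N/2$. The mass tensor is a matrix $J=\operatorname{diag}(J_1,\dots,J_n)$ with $J_i>0$, and
\[
J_{(z)}:=(J^2+z)^{1/2},\qquad z\geq 0 .
\]
The superscript $t$ transposes matrix indices. It never changes the order of operator factors.

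\subsection{Classical map (Moser--Veselov equations)}

The discrete top has the action $\sum_k\tr(x_kJx_{k+1}^t)$, $x_k\in G$. In terms of the position $x\in G$ and the body momentum $m\in\g$, one time step is \cite{MV}
\begin{equation}\label{MV}
m=\omega J-J\omega^t,\qquad x'=x\omega,\qquad m'=J\omega-\omega^tJ,\qquad\omega\in G .
\end{equation}
The linearization of the first equation at $\omega=1$ multiplies the entry $(i,j)$ by $J_i+J_j$. Hence for small $m$ there is a unique solution $\omega(m)$ close to $1$, and it is analytic in $m$. We call it the \emph{principal branch}.

The \emph{Manakov integrals} are the polynomials $f_{p,k}$ defined by
\[
\tr\,(J^2+\xi m)^p=\sum_k\xi^kf_{p,k}(m).
\]
They vanish for odd $k$. If the $J_i$ are distinct, there are $\frac12(N+\lfloor n/2\rfloor)$ algebraically independent ones among them, which is the number required for complete integrability \cite{MF}.

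We need to recover these integrals from the value of the Lagrangian. Let $t_k(J)$ be the term of degree $k$ in the Taylor series of $\tr(J\omega(m))$.

\begin{lem}\label{classical}
For odd $k$ one has $t_k(J)=0$. For even $k\geq2$ the polynomials $t_k(J_{(z)})$, $z\geq0$, span the same space as the polynomials $f_{p,k}$, $p\geq1$.
\end{lem}

\begin{proof}
We start from the factorization of \cite{MV},
\[
(J\omega^t+\xi)(\omega J-\xi)=J^2-\xi^2+\xi m .
\]
For small $m$, the zeros of its determinant in the half-plane $\Re\xi>0$ are the eigenvalues of $\omega J$. Integrating over a contour in this half-plane around $J_1,\dots,J_n$ we get
\begin{align*}
\tr(J\omega)-\tr J&=\frac1{2\pi i}\oint\xi\,d\log\det\bigl(1+\xi(J^2-\xi^2)^{-1}m\bigr)\\
&=\sum_{k\geq1}\frac{(-1)^k}{k}\,\frac1{2\pi i}\oint\xi^k\,r_k(\xi^2)\,d\xi ,
\end{align*}
where $r_k(\mu):=\tr\bigl((J^2-\mu)^{-1}m\bigr)^k$. Transposition shows that $r_k=0$ for odd $k$. For even $k$, replace $J$ by $J_{(z)}$ and put $\mu=\xi^2-z$. This gives the first of the formulas
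\[
t_k(J_{(z)})=\frac1{2k}\,\frac1{2\pi i}\oint(\mu+z)^{\frac{k-1}2}r_k(\mu)\,d\mu,\qquad
f_{p,k}=\frac pk\,\frac1{2\pi i}\oint\mu^{p-1}r_k(\mu)\,d\mu ,
\]
in which the contour surrounds the points $J_i^2$. The second follows in the same way from $\tr(J^2+\xi m)^p=\frac1{2\pi i}\oint\mu^p\,d\log\det(J^2+\xi m-\mu)$.

Now expand $(\mu+z)^{(k-1)/2}$ at large $z$. Since $(k-1)/2$ is not an integer, every power $\mu^{p-1}$ occurs with a nonzero coefficient. Also $t_k(J_{(z)})$ is analytic in $z\geq0$. So a linear functional annihilates all $t_k(J_{(z)})$ if and only if it annihilates all $f_{p,k}$.
\end{proof}

\subsection{Differential operators over the group and their extension}

Let $\F$ be the algebra of polynomial functions on $G_\C$. It is generated by the matrix entries $g_{ij}$, and we regard it as a dense subspace of $L^2(G)$. The dual space $\U=\F^*$ is an algebra under convolution. It acts faithfully on $\F$ by
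\[
(u\psi)(x)=\langle u,\,g\mapsto\psi(xg)\rangle .
\]
By the Peter--Weyl theorem $\U=\prod_\lambda\operatorname{End}V_\lambda$, where $(\rho_\lambda,V_\lambda)$ runs over the irreducible unitary representations of $G$. Unless stated otherwise, integrals, limits, asymptotic expansions, adjoints and inequalities in $\U$ are understood in each $V_\lambda$ separately.

The algebra $\U$ contains the group $G_\C$, as evaluation functionals, and $g^*=\bar g^{\,t}$. It also contains the complex enveloping algebra $U$ of $\g$. The subspace $U_k$ of elements of order at most $k$ consists of the functionals vanishing on $\mathfrak m^{k+1}$, where $\mathfrak m\subset\F$ is the ideal of the unit element.

Functions act on $\U$ by $\langle f\act u,\psi\rangle:=\langle u,f\psi\rangle$. Clearly
\begin{equation}\label{lower}
\bigl(f-f(1)\bigr)\act U_k\subset U_{k-1},\qquad U_{-1}:=0 .
\end{equation}

Let $X_{ai}$ be the operator of multiplication by the matrix entry $x_{ai}$. Put
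\[
L_{ij}:=E_{ji}-E_{ij}\in\g\subset U,\qquad M:=\e L ,
\]
where $E_{ij}$ are the matrix units and $\e$ is a complex parameter. For $\e=i\hbar$ the matrices $X$ and $M$ are the quantum position and body momentum. Since $\sum_ax_{ai}(xg)_{aj}=g_{ij}$, we have
\begin{equation}\label{XuX}
\sum_aX_{ai}\,u\,X_{aj}=g_{ij}\act u\qquad\forall\,u\in\U .
\end{equation}

To speak of classical limits, let $\mathcal R$ be the algebra of formal series $\sum_k\e^kd_k$, where $d_k$ is an algebraic differential operator on $G$ of order at most $k$. The quotient $\mathcal R/\e\mathcal R$ is the commutative algebra of power series in $m$ with coefficients in $\F$; here $X\mapsto x$ and $M\mapsto m$. The image of an element of $\mathcal R$ is its \emph{classical limit}. For $u\in U_k$, the classical limit of $\e^ku$ is the usual symbol of degree $k$.

\subsection{Quantized equations of motion}

For an invertible $\Theta\in\U$ we put
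\[
X':=\Theta X\Theta^{-1},\qquad M':=\Theta M\Theta^{-1},\qquad\Omega:=X^tX',
\]
so that $X'=X\Omega$. Such a time step commutes with left translations, that is, it conserves the angular momentum in space.

\begin{defin}\label{defev}
An invertible $\Theta\in\U$ is an \emph{evolution operator} of the Moser--Veselov top if
\begin{equation}\label{qMV}
M=\Omega J-J\Omega^t,\qquad M'=J\Omega-\Omega^tJ .
\end{equation}
\end{defin}

By \eqref{XuX},
\begin{equation}\label{Omega}
\Omega_{ij}=(g_{ij}\act\Theta)\,\Theta^{-1}\in\U .
\end{equation}
Therefore \eqref{qMV} is equivalent to the linear equations
\begin{equation}\label{linear}
\e L_{ij}\Theta=(gJ-Jg^t)_{ij}\act\Theta,\qquad
\e\,\Theta L_{ij}=(Jg-g^tJ)_{ij}\act\Theta .
\end{equation}
The matrix $X'=X\Omega$ satisfies $\sum_jX'_{aj}X'_{bj}=\delta_{ab}$. Multiply this equality from the left by $X_{ai}X_{bl}$, sum over $a,b$, and use \eqref{XuX}. We obtain the quantum form of the condition $\omega\omega^t=1$:
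\begin{equation}\label{orth}
\sum_{j,r}\,(g_{lr}\act\Omega_{ij})\,\Omega_{rj}=\delta_{il}.
\end{equation}

We call a series $\widehat\Omega=1+\sum_{k\geq1}\e^k\Omega^{(k)}$, $\Omega^{(k)}\in\operatorname{Mat}_n(U)$, a \emph{formal solution} if it satisfies \eqref{orth} and the first equation in \eqref{qMV}.

\begin{prop}\label{unique}
There is at most one formal solution. Its coefficients $\Omega^{(k)}$ have entries in $U_k$, and its classical limit is the Taylor series of the principal branch $\omega(m)$.
\end{prop}

\begin{proof}
At order $\e^k$, $k\geq1$, the equations are
\begin{gather*}
\Omega^{(k)}J-J\,\Omega^{(k)t}=\delta_{k1}L,\\
\Omega^{(k)}_{il}+\Omega^{(k)}_{li}+\sum_j(g_{lj}-\delta_{lj})\act\Omega^{(k)}_{ij}
=-\sum_{0<p<k}\sum_{j,r}\bigl(g_{lr}\act\Omega^{(p)}_{ij}\bigr)\,\Omega^{(k-p)}_{rj}.
\end{gather*}
Suppose that a matrix with entries in $U_d$ solves this system for right hand sides with entries in $U_{d-1}$. By \eqref{lower}, its symbol $s$ of degree $d$ satisfies $s+s^t=0$ and $sJ-Js^t=0$. Then $(J_i+J_j)s_{ij}=0$, so $s=0$.

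Applying this to the difference of two solutions proves uniqueness, by induction on $k$. Applying it to $\Omega^{(k)}$ shows, again by induction, that the entries lie in $U_k$. Finally, the symbols of degree $k$ of the two equations above are the homogeneous components of $\omega J-J\omega^t=m$ and $\omega\omega^t=1$. By the same linear algebra these have only one power series solution with constant term $1$.
\end{proof}

\begin{rem}\label{nonunit}
For $\e\neq0$ an evolution operator cannot be unitary. Otherwise the entries of $X'$ and $\Omega$ would be bounded on $L^2(G)$, and then $M$ would be bounded by \eqref{qMV}. This reflects the fact that the first equation in \eqref{MV} has no solution in $G$ for large $m$. We will therefore obtain two operators: an exact solution of \eqref{qMV}, and its unitary polar part.
\end{rem}

\section{Construction of the evolution operator}
\label{sec3}

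\subsection{Gaussian coordinates on the group}

Let $\mathcal D$ be the set of complex skew-symmetric matrices $S$ such that $1+S^2/4$ has no eigenvalue in $(-\infty,0]$. This is a star-shaped open set. On $\mathcal D$ we use the principal branches to define
\begin{gather*}
C(S):=(1+S^2/4)^{1/2},\qquad j(S):=\exp\bigl(-\tfrac14\tr\log(1+S^2/4)\bigr),\\
g(S):=(C+S/2)^2=1+S^2/2+SC .
\end{gather*}
The matrix $C$ is symmetric and commutes with $S$, and $(C+S/2)^t(C+S/2)=1$. Hence $C+S/2$ and $g(S)$ lie in $G_\C$, and $g(-S)=g(S)^{-1}$. As $SC$ is skew-symmetric,
\begin{equation}\label{gauss}
g(S)+g(S)^t=2+S^2,\qquad \tr J\bigl(g(S)-1\bigr)=\tfrac12\tr JS^2 .
\end{equation}

Let $S$ be real, with eigenvalues $\pm is_k$ and operator norm $\|S\|<2$. Then $g(S)$ is the rotation through the angles $\phi_k$ given by $s_k=2\sin(\phi_k/2)$. Each rotation without eigenvalue $-1$ is obtained exactly once.

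\begin{lem}\label{haar}
With a suitable normalization, the invariant holomorphic volume form $dg$ on $G_\C$ pulls back to $j(S)\,dS$, where $dS=\prod_{i<j}dS_{ij}$.
\end{lem}

\begin{proof}
It suffices to consider real $S$. Weyl's integration formulas for $G$ and for $\g$ have the densities
\[
\prod_{k<l}(2\cos\phi_k-2\cos\phi_l)^2\prod_k\Bigl(2\sin\frac{\phi_k}2\Bigr)^{2\varepsilon}
\quad\text{and}\quad
\prod_{k<l}(s_k^2-s_l^2)^2\prod_ks_k^{2\varepsilon},
\]
where $\varepsilon=0$ for even $n$ and $\varepsilon=1$ for odd $n$. These expressions are equal. The ratio of the two measures is therefore proportional to $\prod_kd\phi_k/ds_k=\prod_k(1-s_k^2/4)^{-1/2}=j(S)$.
\end{proof}

We keep this normalization for the Haar measure of $G$, and we put
\[
\Psi(S):=j(S)\,g(S)\in\U .
\]

\subsection{Solution of the linear equations}

For $Y\in\g$ let
\[
q(Y):=-\tfrac12\tr JY^2=\tfrac12\sum_{i<j}(J_i+J_j)Y_{ij}^2,\qquad c_J^{-1}:=\int_\g e^{-q(Y)}dY .
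\]

\begin{defin}
For $\e\in\C\setminus(-\infty,0]$ put
\begin{equation}\label{Theta}
\Theta_J(\e):=c_J\int_\g e^{-q(Y)}\,\Psi\bigl(\sqrt{-\e}\,Y\bigr)\,dY\ \in\ \U .
\end{equation}
\end{defin}

For $S=\sqrt{-\e}\,Y$ the matrix $1+S^2/4$ is normal, with eigenvalues of the form $1+\e\alpha^2/4$, $\alpha\in\R$. Thus $S\in\mathcal D$, the function $j(S)$ is bounded, and the entries of $g(S)$ grow at most quadratically in $Y$. The bounds are locally uniform in $\e$. So the integral converges absolutely in every $V_\lambda$ and is holomorphic in $\e$. It does not depend on the sign of the square root.

\begin{prop}\label{solves}
The element $\Theta=\Theta_J(\e)$ satisfies the equations \eqref{linear}. Moreover,
\begin{equation}\label{adj}
\Theta_J(\e)^*=\Theta_J(\bar\e),\qquad
\e^2\partial_\e\Theta=(\tr Jg-\tr J-\nu\e)\act\Theta .
\end{equation}
\end{prop}

\begin{proof}
Let $\gamma(Y)=g(\sqrt{-\e}\,Y)$. By \eqref{gauss}, $\tr J(\gamma(Y)-1)=\e\,q(Y)$. So, by lemma \ref{haar},
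\[
\langle\Theta,\psi\rangle=\text{const}\cdot\int_\g\gamma^*\bigl(e^{-\tr(Jg)/\e}\,\psi\,dg\bigr).
\]
For a left or right invariant holomorphic vector field $v$ we have $v(f)\,dg=d(f\,\iota_vdg)$. We apply Stokes' theorem with $f=e^{-\tr(Jg)/\e}\psi$ on large balls in $\g$.

The boundary terms tend to zero. Indeed, $\psi\,\iota_vdg$ is a regular algebraic form, so it is enough to know that $\gamma$ and its first derivatives grow polynomially. Now $C=\varphi(iY)$, where $\varphi(\alpha)=(1+\e\alpha^2/4)^{1/2}$ has bounded derivative on $\R$. In an eigenbasis of the Hermitian matrix $iY$, the differential of $C$ is entrywise multiplication by the divided differences of $\varphi$, and these are bounded.

Integration by parts thus gives, for every $A\in\g$,
\[
\e A\,\Theta=\tr(JAg)\act\Theta,\qquad\e\,\Theta A=\tr(JgA)\act\Theta .
\]
For $A=L_{ij}$ these are the equations \eqref{linear}.

The first relation in \eqref{adj} follows from $\Psi(S)^*=\Psi(-\bar S)$. For the second, note that $\e\partial_\e$ acts on $\Psi(\sqrt{-\e}\,Y)$ as one half of the Euler vector field in $Y$. Integrating by parts replaces this vector field by multiplication by $q(Y)-\nu$, and $\e\,q(Y)=\tr J(\gamma(Y)-1)$.
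\end{proof}

We now write \eqref{Theta} in polar coordinates. Let $\Sigma=\{y\in\g:\ q(y)=1\}$, and let $dy$ be the probability measure on $\Sigma$ for which
\[
c_J\,dY=\Gamma(\nu)^{-1}s^{\nu-1}\,ds\,dy,\qquad Y=\sqrt s\,y .
\]
Put $t_0=4/\max_\Sigma\|y\|^2$. The function
\[
b(t):=\int_\Sigma\Psi\bigl(\sqrt{-t}\,y\bigr)\,dy
\]
is even in $\sqrt{-t}$, hence holomorphic on $\C\setminus(-\infty,-t_0]$. Its Taylor coefficients $b_k$ at $0$ lie in $U_{2k}$, and $b_0=1$. We have
\begin{equation}\label{Borel}
\Theta_J(\e)=\frac1{\Gamma(\nu)}\int_0^\infty e^{-s}s^{\nu-1}\,b(\e s)\,ds .
\end{equation}
Thus $\Theta_J(\e)$ is the Borel sum of the formal series
\begin{equation}\label{formal}
\widehat\Theta_J(\e)=\sum_{k\geq0}\e^k\,\Theta_k(J),\qquad\Theta_k(J):=\frac{\Gamma(\nu+k)}{\Gamma(\nu)}\,b_k\in U .
\end{equation}
By Watson's lemma this series is the asymptotic expansion of $\Theta_J(\e)$ along every ray $|\arg\e|<\pi$. Therefore $\widehat\Theta_J$ satisfies \eqref{linear} and the second relation in \eqref{adj}. It is invertible in $U[[\e]]$, since $\Theta_0=1$. So formula \eqref{Omega} produces a formal solution $\widehat\Omega$, and proposition \ref{unique} applies to it.

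\begin{example}
Expanding $\Psi$ to second order gives
\[
\Theta_1(J)=-\frac12\sum_{i<j}\frac{L_{ij}^2+\frac14}{J_i+J_j}.
\]
For $\e=i\hbar$ this means that $\e\,\Theta_1=\frac i\hbar H+\text{const}$, where $H=\frac12\sum_{i<j}M_{ij}^2/(J_i+J_j)$ is the Hamiltonian of the quantum rigid body.
\end{example}

\subsection{Commuting family}

The algebraic properties of $\widehat\Theta_J$ are easiest to obtain on the compact group. For a real $n\times n$ matrix $B$ put
\[
Q(B):=\int_Ge^{\tr Bg}\,g\,dg\ \in\U,\qquad Z(B):=\int_Ge^{\tr Bg}\,dg\ \in\R .
\]
The function $Z$ is invariant under transposition and under left and right multiplication by $G$. Hence it depends only on the singular values and the determinant of $B$.

For symmetric $B$ and $B'$, the substitution $h=g_1g_2$ in the double integral gives
\begin{equation}\label{QQ}
Q(B)\,Q(B')=\int_GZ(B+hB')\,h\,dh .
\end{equation}
In the coordinates $S$ we have
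\[
Q(J/\eta)=e^{\tr J/\eta}\int_{\|S\|<2}e^{-q(S)/\eta}\,\Psi(S)\,dS .
\]
So Laplace's method yields
\begin{equation}\label{Qas}
c_J\,\eta^{-\nu}e^{-\tr J/\eta}\,Q(J/\eta)\ \sim\ \widehat\Theta_J(-\eta),\qquad\eta\to+0 .
\end{equation}

\begin{prop}\label{commute}
The elements $\Theta_k(J_{(z)})$, $k\geq0$, $z\geq0$, commute with each other.
\end{prop}

\begin{proof}
Let $B$ and $B'$ be positive diagonal matrices with $B'^2=sB^2+z$ for some real $s,z$. We have $Z(B'+hB)=Z(B+h^tB')=Z(B+B'h)$. By lemma \ref{singular} of appendix \ref{appA}, this equals $Z(B+hB')$. So \eqref{QQ} shows that
\[
Q(B)\,Q(B')=Q(B')\,Q(B).
\]
Take $B=J_{(z)}/\eta$ and $B'=J_{(z')}/(w\eta)$ with $w>0$. By \eqref{Qas}, the series $\widehat\Theta_{J_{(z)}}(-\eta)$ and $\widehat\Theta_{J_{(z')}}(-w\eta)$ commute. Each coefficient of their commutator is a polynomial in $w$, whose coefficients are, up to sign, the individual commutators $[\Theta_k(J_{(z)}),\Theta_l(J_{(z')})]$.
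\end{proof}

\subsection{Quantum Manakov integrals}

Let $\B_J\subset U$ be the subalgebra generated by all the elements $\Theta_k(J_{(z)})$.

\begin{theor}\label{manakov}
The algebra $\B_J$ is commutative and contains the Hamiltonian of the quantum rigid body. For every $p\geq1$ and every even $k\geq2$, there is an element of $\B_J\cap U_k$ whose symbol is the Manakov integral $f_{p,k}$.

The operators $\Theta_{J_{(z)}}(\e)$, where $z\geq0$ and $\e\in\C\setminus(-\infty,0]$, commute with $\B_J$ and with each other.
\end{theor}

\begin{proof}
The first sentence follows from proposition \ref{commute} and the formula for $\Theta_1$. By \eqref{Omega} and \eqref{adj},
\begin{equation}\label{trace}
\tr(J\widehat\Omega)=\tr J+\nu\e+\e^2\,(\partial_\e\widehat\Theta_J)\,\widehat\Theta_J^{-1}=:\sum_k\e^k\,T_k(J).
\end{equation}
The middle expression shows that $T_k(J)\in\B_J$. By proposition \ref{unique}, the left hand side shows that $T_k(J)$ lies in $U_k$ and has the symbol $t_k(J)$. The same argument applies to each $J_{(z)}$, so $T_k(J_{(z)})\in\B_J\cap U_k$ has the symbol $t_k(J_{(z)})$. By lemma \ref{classical}, a linear combination of these elements has the symbol $f_{p,k}$.

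For each $z$, the Taylor coefficients of the function $b(t)$ attached to $J_{(z)}$ lie in $\B_J$. This function is holomorphic on a connected domain. So in each $V_\lambda$ its values lie in the commutative algebra $\rho_\lambda(\B_J)$. By \eqref{Borel}, the same holds for $\Theta_{J_{(z)}}(\e)$.
\end{proof}

\section{Discrete time evolution}
\label{sec4}

A formal series with constant term $1$ is always invertible, but its Borel sum need not be. In this section we prove that $\Theta_J(\e)$ is invertible whenever $\Re\e\geq0$.

\subsection{Product formula}

For $\sigma\geq0$ put
\begin{gather*}
P_\sigma(S):=\bigl(J(\sigma^2+S^2)J\bigr)^{1/2},\\
\Phi_\sigma(S,S'):=\tr\Bigl(P_\sigma(S)\bigl(1+\tfrac12S'^2\bigr)\Bigr)-\sigma\tr J .
\end{gather*}
We use these functions where $\sigma^2+S^2$ is a nonnegative matrix and, for $\sigma>0$, in a complex neighbourhood of the origin. In particular they are defined at $S=iY$, $Y\in\g$, where $S^2=Y^tY$. We will use several times the fact that the matrix square root is operator monotone.

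\begin{theor}\label{product}
Let $\e>0$, $|\theta|\leq\pi/2$ and $\sigma=2\cos\theta$. Then
\begin{equation}\label{Nich}
\Theta_J(\e e^{i\theta})\,\Theta_J(\e e^{-i\theta})
=c_J^2\,\e^{-N}\iint_{\g\times\g}e^{-\Phi_\sigma(iY,\,iY')/\e}\,\Psi(iY)\,j(iY')\,dY\,dY' .
\end{equation}
\end{theor}

\begin{proof}
Denote the right hand side by $I_\sigma(\e)$. We first assume that $\sigma>0$. We will show that the two sides have the same asymptotic expansion, and that both belong to the class $\mathcal L_N$ of appendix \ref{appB}, whose members are determined by their expansions.

\smallskip
\emph{Step 1: the right hand side.} The function $\Phi_\sigma$ is even in each argument, and
\begin{equation}\label{Hess}
\begin{gathered}
\Phi_\sigma(S,S')=\sigma\,\Phi_1(S/\sigma,S'),\\
\Phi_\sigma(S,S')=\tfrac1{2\sigma}\tr JS^2+\tfrac\sigma2\tr JS'^2+(\text{terms of order}\geq4).
\end{gathered}
\end{equation}
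Consider the real analytic function $\Phi(Y,Y')=\Phi_\sigma(iY,iY')$ and write $P=P_\sigma(iY)$. We have $P\geq\sigma J$ and $\tr P\geq\|YJ\|$. Hence
\[
\Phi\ \geq\ \max\bigl(0,\ \|YJ\|-\sigma\tr J\bigr)+\sigma\,q(Y').
\]
So $\Phi$ is nonnegative and proper, and $I_\sigma(\e)$ converges absolutely for all $\e>0$.

The derivative of $\Phi$ along dilations of $Y'$ is $\tr(PY'^tY')$, which is positive for $Y'\neq0$. At $Y'=0$, the derivative along dilations of $Y$ is $\tr(P^{-1}JY^tYJ)$, which is positive for $Y\neq0$. Thus the origin is the only critical point. By \eqref{Hess} it is a nondegenerate minimum. Lemma \ref{laplace}(c) now gives $I_\sigma\in\mathcal L_N$.

Laplace's method computes the asymptotic expansion $\widehat I_\sigma(\e)$ as follows. Substitute
\[
S=\sqrt{-\e\sigma}\,Y,\qquad S'=\sqrt{-\e/\sigma}\,Y'
\]
into $c_J^2\,e^{-\Phi_\sigma(S,S')/\e}\,\Psi(S)\,j(S')$, expand in $\sqrt{-\e}$ around the Gaussian $e^{-q(Y)-q(Y')}$, and integrate term by term. The terms that are odd in $Y$ drop out. By \eqref{Hess}, the result is a power series in $\e$ whose coefficients are Laurent polynomials in $\sigma$.

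\smallskip
\emph{Step 2: the formal identity.} Let $w>0$ and $\sigma=w+w^{-1}$. For $h=g(S)\in G$ put $D=(w+w^{-1}h)J$. Then $\det D\geq0$, and by \eqref{gauss}
\[
D^tD=J(w^2+w^{-2}+h+h^t)J=P_\sigma(S)^2 .
\]
Hence $Z(D/\eta)=Z(P_\sigma(S)/\eta)$. We write this last integral in the coordinates $S'$, using that $P_\sigma(S)$ is symmetric. Formula \eqref{QQ} becomes
\[
Q\Bigl(\frac{wJ}\eta\Bigr)\,Q\Bigl(\frac J{w\eta}\Bigr)
=e^{\sigma\tr J/\eta}\iint_{\|S\|,\|S'\|<2}e^{\Phi_\sigma(S,S')/\eta}\,\Psi(S)\,j(S')\,dS\,dS' .
\]
For real $S,S'$ we have $S^2\leq0$ and $S'^2\leq0$, so that
\[
\tr\bigl(P_\sigma(S)(1+\tfrac12S'^2)\bigr)\leq\tr P_\sigma(S)\leq\sigma\tr J .
\]
Equality throughout forces $S=0$ and then $S'=0$. So $\Phi_\sigma$ attains its maximum on the closed domain of integration only at the origin.

Multiply both sides by $c_J^2\,\eta^{-N}e^{-\sigma\tr J/\eta}$ and let $\eta\to+0$. By \eqref{Qas}, the left hand side has the expansion $\widehat\Theta_J(-\eta/w)\,\widehat\Theta_J(-\eta w)$. The right hand side has the expansion $\widehat I_\sigma(-\eta)$, by the recipe of step 1. The two factors commute, and therefore
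\[
\widehat\Theta_J(\e w)\,\widehat\Theta_J(\e/w)=\widehat I_{w+w^{-1}}(\e).
\]
The coefficients on both sides are rational functions of $w$. So the identity also holds for $w=e^{i\theta}$, $|\theta|<\pi/2$.

\smallskip
\emph{Step 3: summation.} By \eqref{Borel}, each of the functions $\e\mapsto\Theta_J(\e e^{\pm i\theta})$ belongs to $\mathcal L_\nu$. By lemma \ref{laplace}(b), their product belongs to $\mathcal L_N$. It has the same asymptotic expansion as $I_\sigma$ by step 2. Lemma \ref{laplace}(a) proves \eqref{Nich} for $|\theta|<\pi/2$.

\smallskip
\emph{Step 4: the case $\sigma=0$.} The matrix $C(iY)+iY/2\in G_\C$ is Hermitian, so it is a self-adjoint invertible element of $\U$. Its square $g(iY)$ is therefore positive definite in every $V_\lambda$. Also $j(iY)>0$. Thus the integrand of $e^{-\sigma\tr J/\e}I_\sigma(\e)$ is a positive operator. It increases as $\sigma$ decreases to $0$, because $P_\sigma(iY)$ decreases. Monotone convergence, applied to diagonal matrix elements, gives $I_\sigma(\e)\to I_0(\e)$. The left hand side of \eqref{Nich} is continuous at $\theta=\pm\pi/2$, and the formula follows.
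\end{proof}

\subsection{Exact and unitary evolution}

\begin{theor}\label{main}
For every $\e\neq0$ with $\Re\e\geq0$, the element $\Theta_J(\e)$ is invertible in $\U$, and its inverse is a bounded operator on $L^2(G)$. For every $\hbar>0$ the following statements hold.
\begin{enumerate}
\item[(a)] $\Theta=\Theta_J(i\hbar)$ is an evolution operator of the Moser--Veselov top. The evolution fixes every element of $\B_J$.
\item[(b)] As $\hbar\to0$, the matrix $\Omega=X^t\Theta X\Theta^{-1}$ is asymptotic to the unique formal solution. The classical limit of the evolution is the principal branch of \eqref{MV}.
\item[(c)] $W_J:=\Theta(\Theta^*\Theta)^{-1/2}$ is a unitary operator on $L^2(G)$. It commutes with left translations, with $\B_J$, and with all the operators $W_{J_{(z)}}$. The classical limit of conjugation by $W_J$ is again the principal branch of \eqref{MV}.
\end{enumerate}
\end{theor}

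\begin{proof}
By \eqref{adj}, the left hand side of \eqref{Nich} is $\Theta_J(\e e^{i\theta})\,\Theta_J(\e e^{i\theta})^*$. The right hand side is the integral of $g(iY)$ against a nonzero positive measure, and this measure is invariant under $Y\mapsto-Y$. Its total mass $\kappa$ is finite, being the value of \eqref{Nich} in the trivial representation. Since $g(iY)$ is positive,
\[
g(iY)+g(-iY)=g(iY)+g(iY)^{-1}\geq2 .
\]
Hence $\Theta_J\Theta_J^*\geq\kappa>0$ in all the spaces $V_\lambda$, with the same $\kappa$. This proves the first statement.

Part (a) now follows from proposition \ref{solves} and theorem \ref{manakov}. Part (b) follows from \eqref{Omega}, the expansion \eqref{formal} and proposition \ref{unique}.

In (c), unitarity holds in each $V_\lambda$. The commutation relations follow from theorem \ref{manakov}, because $\Theta^*=\Theta_J(-i\hbar)$. It remains to find the classical limit.

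Write $\log\widehat\Theta_J=\sum_{k\geq1}\e^kD_k$. All the coefficients commute, so \eqref{trace} gives $kD_k=T_{k+1}(J)\in U_{k+1}$. For even $k$ the symbol $t_{k+1}(J)$ vanishes by lemma \ref{classical}, and so $D_k\in U_k$. Therefore
\[
\widehat E:=\bigl(\widehat\Theta_J(\e)\,\widehat\Theta_J(-\e)\bigr)^{1/2}=\exp\sum_{k\ \mathrm{even}}\e^kD_k
\]
is an invertible element of $\mathcal R$. The asymptotic expansion of $W_J$ is $\widehat E^{-1}\widehat\Theta_J$, with $\e=i\hbar$. Conjugation by $\widehat E$ preserves $\mathcal R$ and acts trivially on the commutative algebra $\mathcal R/\e\mathcal R$. So conjugation by $W_J$ and conjugation by $\Theta$ have the same classical limit on $X$ and $M$.
\end{proof}

\subsection{Representations of large size}

The expansions above are taken in a fixed representation. Momenta of order one correspond to highest weights $\lambda=(\lambda_1,\lambda_2,\dots)$ of size $|\lambda|:=\sum_k|\lambda_k|$ comparable to $1/\hbar$. We now give an estimate that is uniform in this range.

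Fix a smooth function $\chi$ on $[0,\infty)$ which equals $1$ near $0$ and is supported in $[0,t_0/2)$. Put
\[
\Theta^\chi:=c_J\,e^{i\pi N/4}\,\hbar^{-\nu}\int_G\chi\bigl(\tr J(1-g)\bigr)\,e^{\frac i\hbar\tr J(g-1)}\,g\,dg .
\]
Up to a constant factor, the kernel of this operator is $\exp\bigl(\frac i\hbar\tr(xJx'^t)\bigr)$, cut off to a neighbourhood of the diagonal. Thus $\Theta^\chi$ is the oscillatory integral operator whose phase is the generating function of the principal branch.

\begin{theor}\label{semicl}
There is a constant $c>0$, depending on $J$ and $\chi$, with the following property. For every $p$ there is $C_p$ such that
\[
\bigl\|\rho_\lambda\bigl(\Theta_J(i\hbar)-\Theta^\chi\bigr)\bigr\|\leq C_p\,\hbar^p
\qquad\text{whenever }\ 0<\hbar\leq1,\ \ \hbar|\lambda|\leq c .
\]
\end{theor}

\begin{proof}
In the quadrant $\pi/2\leq\arg t\leq\pi$ put $\beta(t)=e^{it/\hbar}\,t^{\nu-1}\rho_\lambda(b(t))$. By \eqref{Borel}, and by passing to polar coordinates in $\Theta^\chi$,
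\[
\rho_\lambda\bigl(\Theta_J(i\hbar)\bigr)=\frac{(i\hbar)^{-\nu}}{\Gamma(\nu)}\int_0^{i\infty}\beta\,dt,\qquad
\rho_\lambda(\Theta^\chi)=\frac{(i\hbar)^{-\nu}}{\Gamma(\nu)}\int_0^{-\infty}\chi(|t|)\,\beta\,dt .
\]
Choose $t_1>0$ with $\chi=1$ on $[0,t_1]$. Let $\mathcal E$ be the union of the ray $i[t_1,\infty)$ and of the part $t_1\leq|t|\leq t_0/2$ of the quadrant. We first estimate $\beta$ on $\mathcal E$. The letter $C$ denotes constants independent of $\lambda$ and $\hbar$.

Write $\zeta=\sqrt{-t}$ with $-\pi/4\leq\arg\zeta\leq0$. Let $y\in\Sigma$ have the eigenvalues $\pm i\alpha_k$. Then $g(\zeta y)$ is conjugate under $G$ to the rotation through the complex angles $\phi_k=2\arcsin(\zeta\alpha_k/2)$. Every weight of $V_\lambda$ has size at most $|\lambda|$, so
\[
\bigl\|\rho_\lambda(g(\zeta y))\bigr\|\leq\exp\bigl(|\lambda|\max_k|\Im\phi_k|\bigr).
\]
On $\mathcal E$ we have $|\Im\phi_k|\leq C|\Im\zeta|$. On the bounded part this holds because $|\zeta\alpha_k/2|\leq1/\sqrt2$, and $\arcsin$ is real on the real diameter of this disc and has bounded derivative in it. On the ray it holds because $\arcsin$ has bounded derivative along the line $e^{-i\pi/4}\R$. Moreover,
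\[
|\Im\zeta|=\frac{\Im t}{2\Re\zeta}\leq\frac{\Im t}{\sqrt{2t_1}},
\]
and $j(\zeta y)$ is bounded on $\mathcal E$. Hence, if $c$ is small enough and $\hbar|\lambda|\leq c$,
\begin{equation}\label{decay}
\|\beta(t)\|\leq C\,|t|^{\nu-1}\,e^{-\Im t/(2\hbar)},\qquad t\in\mathcal E .
\end{equation}

Next, write $t=-e^{v-i\varphi}$ with $0\leq\varphi\leq\pi/2$, and extend $\chi(|t|)$ from the negative axis to the quadrant by
\[
\tilde\chi(t)=\sum_{k\leq r}\frac{(-i\varphi)^k}{k!}\,\partial_v^k\bigl(\chi(e^v)\bigr).
\]
This function equals $1$ for $|t|\leq t_1$ and $0$ for $|t|\geq t_0/2$, and $|\bar\partial\tilde\chi|\leq C_r(\Im t)^r$. By Stokes' theorem, the difference of the two integrals above is, up to the factor $(i\hbar)^{-\nu}/\Gamma(\nu)$,
\[
\int_0^{i\infty}(1-\tilde\chi)\,\beta\,dt\ \pm\iint\bar\partial\tilde\chi\ \beta\ d\bar t\wedge dt .
\]
Both integrands are supported in $\mathcal E$. By \eqref{decay}, the first term is exponentially small and the second is $O(\hbar^{r+1})$. Since $r$ is arbitrary, the theorem follows.
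\end{proof}

\subsection{Plane rotator and isotropic top}

In two cases the evolution operator reduces to Macdonald functions $K_l$.

\begin{example}
Let $n=2$ and $a=(J_1+J_2)/\e$. On the character $e^{il\phi}$, formula \eqref{Theta} gives
\[
\Theta_J(\e)=\sqrt{2a/\pi}\ e^{a}\,K_l(a),
\]
and \eqref{linear} is the three term recurrence for $K_l$. For $\e=i\hbar$ we obtain the Hankel function $H_l^{(1)}(x)$ at $x=(J_1+J_2)/\hbar$. Formula \eqref{Nich} with $\theta=\pi/2$ becomes Nicholson's formula \cite[\S13.73]{W}
\[
\bigl|H^{(1)}_l(x)\bigr|^2=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh s)\cosh(2ls)\,ds .
\]
The compact integral $Q(iJ/\hbar)$ solves the same recurrence, but it is proportional to $H^{(1)}_l(x)+H^{(2)}_l(x)$ and has infinitely many zeros in $\hbar$.
\end{example}

\begin{example}
Let $J=1$, $r=\lfloor n/2\rfloor$ and $a=2/\e$. Then $\Theta_J(\e)$ is central. Put $\varrho_k=n/2-k$ and $l_k=|\lambda_k+\varrho_k|$. For $\e>0$, Weyl's integration and character formulas turn \eqref{Theta} into the integral over $\R^r$ of $\exp(-a\sum_k\cosh\theta_k)$ times a product of two determinants. Their entries are $\cosh(l_i\theta_k)$ and $\cosh(\varrho_i\theta_k)$ for even $n$, with $\sinh$ in place of $\cosh$ for odd $n$. By Andr\'eief's identity, the eigenvalue on $V_\lambda$ is
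\[
\frac1{\dim V_\lambda}\,\det\Bigl(K_{l_i-\varrho_k}(a)+(-1)^nK_{l_i+\varrho_k}(a)\Bigr)_{i,k=1}^r ,
\]
up to a nonvanishing factor independent of $\lambda$. This extends to all admissible $\e$ by analyticity. Theorem \ref{main} shows in particular that these determinants have no zeros for $\Re a\geq0$, $a\neq0$.
\end{example}

\appendix

\section{Singular values of a sum of two matrices}
\label{appA}

\begin{lem}\label{singular}
Let $B$ and $B'$ be positive diagonal matrices with $B'^2=sB^2+z$, where $s,z\in\R$, and let $h\in G$. Then $D_1=B+hB'$ and $D_2=B+B'h$ have the same singular values and the same determinant.
\end{lem}

\begin{proof}
By continuity we may assume that $s\neq1$. Put $A=B^2$, $A'=B'^2$ and $F=BB'$. For a parameter $\mu$ let $c=\mu s/(s-1)$, and consider the $2n\times2n$ matrices
\[
T_1=\begin{pmatrix}A'-c&F\\-F&\mu-A-c\end{pmatrix},\qquad
T_2=\begin{pmatrix}\mu-A-c&-F\\F&A'-c\end{pmatrix}.
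\]
All the blocks are diagonal, and by the choice of $c$
\[
(A'-c)(\mu-A-c)+F^2=(z-c)(\mu-c)+\bigl(s(\mu-c)+c\bigr)A=(z-c)(\mu-c)=:\kappa .
\]
Hence $T_1T_2=\kappa$ and $\det T_1=\kappa^n$. Since $B'\neq0$, the number $\kappa$ is nonzero for all but finitely many $\mu$. We consider only these values.

Conjugate both matrices by $R=\left(\begin{smallmatrix}1&0\\h&1\end{smallmatrix}\right)$. The lower left blocks are
\begin{align*}
(R^{-1}T_1R)_{21}&=-\bigl(hA'+hFh+F+(A-\mu)h\bigr)=-(D_1D_1^t-\mu)\,h,\\
(R^{-1}T_2R)_{21}&=h(A-\mu)+hFh+F+A'h=h\,(D_2^tD_2-\mu).
\end{align*}
For any invertible $2n\times2n$ matrix $T$, Jacobi's theorem on complementary minors gives
\[
\det\bigl((T^{-1})_{21}\bigr)=(-1)^n\det(T_{21})/\det T .
\]
Apply it to $T=R^{-1}T_1R$, for which $\kappa T^{-1}=R^{-1}T_2R$. We get
\[
\det(D_2^tD_2-\mu)=\det(D_1D_1^t-\mu),
\]
so the singular values coincide.

In particular $(\det D_1-\det D_2)(\det D_1+\det D_2)=0$. Both factors are analytic functions of $h$ on the connected group $G$, and the second is nonzero at $h=1$. So the first vanishes identically.
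\end{proof}

\section{Laplace transforms of analytic densities}
\label{appB}

For $\kappa>0$, let $\mathcal L_\kappa$ be the space of matrix valued functions of $\e>0$ of the form
\[
\e^{-\kappa}\int_0^\infty e^{-t/\e}\,t^{\kappa-1}a(t)\,dt ,
\]
where $a$ is real analytic on $[0,\infty)$, including the endpoint, and the integral converges absolutely for all $\e>0$. The following facts are standard in the theory of saddle point integrals (compare \cite{Ph}). We include the proofs.

\begin{lem}\label{laplace}
\begin{enumerate}
\item[(a)] An element of $\mathcal L_\kappa$ is determined by its asymptotic expansion at $\e\to+0$.
\item[(b)] $\mathcal L_\kappa\,\mathcal L_{\kappa'}\subset\mathcal L_{\kappa+\kappa'}$.
\item[(c)] Let $\Phi\geq0$ be a proper real analytic function on $\R^d$. Assume that its only critical point is a nondegenerate minimum at the origin, with $\Phi(0)=0$. Let $f$ be real analytic, with $e^{-\Phi/\e}f$ integrable for all $\e>0$. Then $\e^{-d/2}\int_{\R^d}e^{-\Phi/\e}f\,dx$ belongs to $\mathcal L_{d/2}$.
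\end{enumerate}
\end{lem}

\begin{proof}
(a) By Watson's lemma the expansion is $\sum_k\Gamma(\kappa+k)\,a_k\,\e^k$, where $a_k$ are the Taylor coefficients of $a$ at $0$. These determine $a$ on $[0,\infty)$ by analyticity.

(b) The product corresponds to the convolution of the densities, which is
\[
t^{\kappa+\kappa'-1}\int_0^1s^{\kappa-1}(1-s)^{\kappa'-1}\,a(ts)\,a'\bigl(t(1-s)\bigr)\,ds .
\]
The last integral is real analytic in $t\geq0$.

(c) Let $t^{d/2-1}a(t)\,dt$ be the image of the measure $f\,dx$ under $\Phi$. We must show that $a$ is analytic on $[0,\infty)$.

For small $t$ the level set $\Phi=t$ lies near the origin. There the analytic Morse lemma gives coordinates in which $\Phi=|x|^2$. Then $a(t)$ is proportional to the mean value of an analytic function over the sphere of radius $\sqrt t$. This is an even analytic function of $\sqrt t$, so $a$ is analytic at $0$.

For $t>0$ the level set is a compact analytic manifold. The flow of $\nabla\Phi/|\nabla\Phi|^2$ identifies a neighbourhood of it analytically with its product with an interval. So near $t$ the density is the integral, over a fixed compact manifold, of a function depending analytically on all the variables.
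\end{proof}

\end{document}
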